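\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Equivalent frames in Horndeski theory:\\ a converse of the equivalence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that two Horndeski theories with a regular Minkowski vacuum have the same tree-level S matrix if and only if they are related by $\phi\to f(\phi)$, $g_{\mu\nu}\to C(\phi)g_{\mu\nu}+D(\phi)\partial_\mu\phi\partial_\nu\phi$. The equivalence of the Jordan and Einstein frames of Brans-Dicke theory, with or without a potential, is a special case. Redefinitions with more derivatives relate no further pairs of theories, although without gravity they relate infinitely many.
\end{abstract}
\maketitle

Brans-Dicke theory can be written in the Jordan frame or in the Einstein frame. Gong \cite{gong} used the equivalence theorem to argue that the two have the same S matrix when the scalar has no potential. That theorem says that tree amplitudes are unchanged by a redefinition which fixes the vacuum, has an invertible linear part without derivatives, and is local at each order in the fields \cite{equiv}. Frame equivalence has since been extended to general potentials, loops and off-shell observables \cite{frames,loops}. In this letter we ask the converse question: must two scalar-tensor theories with the same S matrix be two frames of one theory?

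The natural setting is Horndeski theory, the general scalar-tensor theory with second-order field equations in four dimensions \cite{horn}. Bettoni and Liberati \cite{bl} found a group of disformal transformations which preserves this class, and noted that they had no proof that it is the largest. Many transformations with more derivatives are now known \cite{higher}, and any of them might relate two particular Horndeski theories. In flat space this does happen. Galileon duality \cite{gal,dkt} and its recent generalization by de Rham and Tolley \cite{dt} give infinite families of second-order theories with one S matrix. The known gravitational extensions of these maps do not preserve the standard coupling to gravity \cite{dkt,bcst}; that of Ref.~\cite{dt} generically produces torsion. These results concern particular maps and, to our knowledge, leave open whether some other map works. We show that none does.

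Let $\phi_\mu=\nabla_\mu\phi$, $X=-\phi^\mu\phi_\mu/2$ and $\Pi_{\mu\nu}=\nabla_\mu\nabla_\nu\phi$. Let $e_k$ be the $k$th elementary symmetric function of the eigenvalues of $\Pi^\mu{}_\nu$, so that $e_1=\Box\phi$. The Horndeski Lagrangian is
\begin{equation}
\label{horn}
L=G_2-G_3e_1+G_4R+2G_{4X}e_2+G_5G^{\mu\nu}\Pi_{\mu\nu}-G_{5X}e_3+\xi(\phi){\cal G},
\end{equation}
with $G_i=G_i(\phi,X)$. The Gauss-Bonnet term ${\cal G}$ is shown separately because it corresponds to logarithms in the $G_i$. We call the theory \emph{regular} if $G_i$ and $\xi$ are analytic at $\phi=X=0$ and satisfy there
\[
G_2=G_{2\phi}=0,\quad G_{2\phi\phi}\le0,\quad G_4=\frac{M^2}{2}>0,\quad
G_{2X}-2G_{3\phi}+\frac{3G_{4\phi}^2}{G_4}>0 .
\]
Flat space with $\phi=0$ is then a vacuum, carrying a graviton and a scalar of mass $m\ge0$. Two theories have the \emph{same S matrix} if they have the same $m$ and, for some choice of the sign of $\phi$, the same tree amplitudes. Amplitudes are regarded as functions of complex on-shell momenta, and three-point amplitudes are included.

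{\bf Theorem}: Two regular Horndeski theories have the same S matrix if and only if their actions are related, near $\phi=X=0$ and up to boundary terms, by a change of frame
\begin{equation}
\label{frame}
\phi\to f(\phi),\qquad g_{\mu\nu}\to C(\phi)g_{\mu\nu}+D(\phi)\phi_\mu\phi_\nu ,
\end{equation}
where $f,C,D$ are analytic, $f(0)=0$, $f'(0)\neq0$ and $C(0)=1$.

The ``if'' part is the equivalence theorem, and the ``only if'' part is the new result. It implies that two regular theories related by any redefinition allowed in the equivalence theorem are already related by (\ref{frame}), even if that redefinition contains derivatives of unbounded order. It also applies to theories whose amplitudes agree at every loop order, since their tree amplitudes then agree. For the ``if'' part beyond tree level one must also transform the regularization and counterterms \cite{loops}; we add nothing on that point.

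Two examples show what has to be proved. First, Galileon duality turns the free equation $\Box\phi=0$ in flat space into
\[
e_1+2ze_2+3z^2e_3+4z^3e_4=0 ,
\]
which has a trivial S matrix for every $z$ \cite{gal}. So the theorem is false without gravity. Second, take
\[
L=\tfrac12M^2R+X+zX\Box\phi .
\]
The substitution $\phi\to\phi-zX$ removes the last term to first order in $z$, so no amplitude has a term linear in $z$, with or without gravitons. The theorem therefore cannot follow from linear independence of vertices.

The proof has three parts. We fix the frame, show that any remaining equivalence must begin with $\phi\to\phi+F(\phi,X)$, and then exclude it. The reason for the last step is that such a map displaces short scalar waves relative to short gravitational waves, whereas in both theories the two must interact at the same point. The idea of locating points by the interaction of short waves is borrowed from inverse problems \cite{klu}.

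We begin by fixing the frame. Let $P^{\mu\nu\alpha\beta}$ be the double dual of the Riemann tensor. Up to divergences, $J(\phi)G^{\mu\nu}\phi_\mu\phi_\nu$ and $Z(\phi)P^{\mu\nu\alpha\beta}\phi_\mu\phi_\alpha\Pi_{\nu\beta}$ have the form (\ref{horn}) with $G_i$ polynomial in $X$. The first has $G_5=0$ and $G_4\propto JX$, and the second has $G_5\propto ZX$ \cite{fab}. After integrating the terms $G_3(\phi,0)$ and $G_5(\phi,0)$ by parts, we can therefore write
\begin{equation}
\label{basis}
L=U(\phi)R+J(\phi)G^{\mu\nu}\phi_\mu\phi_\nu+Z(\phi)P^{\mu\nu\alpha\beta}\phi_\mu\phi_\alpha\Pi_{\nu\beta}+L_0 ,
\end{equation}
where $L_0$ has the form (\ref{horn}) with $G_3=O(X)$, $G_4,G_5=O(X^2)$ and $\xi(0)=0$.

The transformations (\ref{frame}) form a group and preserve the regular class. For $\xi=0$ this follows from the formulas of Ref.~\cite{bl}, which involve only analytic operations and integrations in $X$. The metric variation of $\int\!\sqrt{-g}\,\xi{\cal G}$ is proportional to $P^{\mu\alpha\nu\beta}\nabla_\alpha\nabla_\beta\xi$. Its $z$ derivative is thus a $J$ term along the path $C^zg_{\mu\nu}$, and a $Z$ term along $g_{\mu\nu}+zD\phi_\mu\phi_\nu$. Integrating over $0\le z\le1$ reduces the claim to the case $\xi=0$.

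Now choose $C=M^2/2U$, which makes $U$ constant. Next apply a transformation with only $D\ne0$. Counting derivatives shows that it sends $J$ to exactly $J-M^2D/2$, so we can remove $J$. Finally use $f$ to normalize the kinetic term. We reach the \emph{normal form}
\begin{equation}
\label{normal}
U=\tfrac12M^2,\qquad J=0,\qquad G_2=X-V(\phi)+O(X^2).
\end{equation}
It remains to show that two normal forms $L,\tilde L$ with equal amplitudes coincide. They have the same $M$, by the three-graviton amplitude.

We order covariant terms by their number of \emph{factors}, a factor being $\phi$, the Riemann tensor, or a covariant derivative of either of any order. A term with $N$ factors gives vertices with at least $N$ legs. Its $N$-leg vertices, taken on shell, are its \emph{contact amplitudes}. The first lemma is a version of the known correspondence between operators and contact amplitudes \cite{hlmm}.

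{\bf Lemma 1}: Let $\Delta$ be a parity-even scalar with $N\ge3$ factors whose contact amplitudes vanish. Then
\begin{equation}
\label{red}
\Delta=s\,(\Box-m^2)\phi+t_{\mu\nu}G^{\mu\nu}+\nabla_\mu j^\mu+(\text{terms with more than $N$ factors}),
\end{equation}
where $s$ and $t_{\mu\nu}$ are covariant, parity-even and have $N-1$ factors.

{\it Proof}: Work modulo terms with more factors, and modulo $(\Box-m^2)\phi$, $G_{\mu\nu}$ and their derivatives. Derivatives of $\phi$ then correspond to polynomials on the mass shell. Derivatives of the Weyl tensor correspond to polynomials of helicity $\pm2$ in spinors $\lambda,\tilde\lambda$, with $p=\lambda\tilde\lambda$ \cite{penrose}. We use spinors for massless scalars too. For each choice of external particles, $\Delta$ becomes a polynomial on a smooth variety, namely a product of quadrics $p_i^2=-m^2$ and copies of $\mathbb C^4$. By assumption it vanishes where $Q=\sum p_i$ does.

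We claim that the components of $Q$ generate a radical ideal. At a critical point of $Q$ there is a vector $v\neq0$ with $v\cdot dp_i=0$ for each $i$. If some leg is massive, $v$ is parallel to its momentum and is not null. All massive momenta then agree up to sign and all spinors vanish, so the critical set has dimension at most $3<3N-4$. If all legs are massless, the $\lambda_i$ are parallel and so are the $\tilde\lambda_i$. The critical points with $Q=0$ then form a set of dimension $2N+1<4N-4$. In both cases every component of $Q=0$ is too large to consist of critical points. Thus $Q=0$ is a generically reduced complete intersection, and hence reduced.

It follows that $\Delta=Q_\mu j^\mu$ with $j^\mu$ polynomial. Project $j^\mu$ onto the correct helicities, Bose symmetry, and covariance under the Lorentz group including reflections. It then corresponds to a local vector, which may be taken real. Restoring the dropped terms and integrating by parts gives (\ref{red}). $\blacksquare$

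{\bf Lemma 2}: Let $L\neq\tilde L$ be normal forms with equal amplitudes, and let $S,\tilde S$ be their actions. Then $\tilde S=S\circ\Psi$ for a formal, local, covariant and parity-even redefinition
\begin{equation}
\label{psi}
\Psi:\quad \phi\to\phi+F(\phi,X)+\cdots,\qquad g_{\mu\nu}\to g_{\mu\nu}+\cdots .
\end{equation}
Here $F$ has $\rho+1\ge2$ factors, $F_X\neq0$, and the omitted terms have at least $\rho+2$ factors.

{\it Proof}: Let $\Delta$ be the part of $\tilde L-L$ with the fewest factors, say $N\ge3$. The curvature terms with coefficients $G_4$ and $G_5$ have one more factor than their partners in (\ref{horn}), so
\[
\Delta=\Delta_0+c_1\phi^{N-4}P^{\mu\nu\alpha\beta}\phi_\mu\phi_\alpha\Pi_{\nu\beta}+c_2\phi^{N-2}{\cal G},
\]
where $\Delta_0$ contains no curvature and $c_1$ is absent for $N=3$. Vertices with fewer than $N$ legs agree in the two theories, so the contact amplitudes of $\Delta$ vanish. The three terms have zero, one and two graviton legs and can be treated separately.

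The last term gives $\langle\lambda_1\lambda_2\rangle^4$ for two gravitons of equal helicity, so $c_2=0$. For the second, take a graviton with Weyl spinor $\lambda^4$ and put $\eta_i=p_i|\lambda\rangle$ for the scalars. Momentum conservation gives $\sum\eta_i=0$, and the $\eta_i$ are otherwise generic. The amplitude is proportional to
\[
\sum_{i,j,k\ {\rm distinct}}[\eta_i\eta_k][\eta_j\eta_k]=-\sum_{i,k}[\eta_i\eta_k]^2 .
\]
This polynomial equals $-6[\eta_1\eta_2]^2$ when only $\eta_1,\eta_2,\eta_3$ are nonzero, so $c_1=0$.

By Lemma 1, $\Delta_0=s(\Box-m^2)\phi+\partial_\mu j^\mu$ in flat space. On free solutions the Euler-Lagrange expression of $\Delta_0$ therefore equals $(\Box-m^2)s$, and it contains at most second derivatives. Represent $s$ by a symmetric polynomial on $N-1$ mass shells. The operator $\Box-m^2$ multiplies it by $-(\sum p_i)^2-m^2$. This raises its degree in $p_1$ by exactly one, because leading parts in $p_1$ are polynomials on the null cone, which is irreducible. Hence $s$ has degree at most one in each momentum. This means that $s=F(\phi,X)$ modulo the free equation.

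Up to a divergence, $\Delta_0-F(\Box-m^2)\phi$ is now quadratic in the free equation. Its Euler-Lagrange expression $E$ thus vanishes whenever $e_1=m^2\phi$. Integrating $F(\phi,0)\Box\phi$ by parts, write this Lagrangian as $\sum_{k=0}^3h_k(\phi,X)e_k$, with $h_k(\phi,0)=0$ for $k\ge1$. Suppose it is nonzero, and let $k$ be the largest index with $h_k\neq0$. The part of $E$ of degree $k+1$ in $\Pi$ must be divisible by $e_1$. In terms of the divergence-free tensors $T_k=\partial e_{k+1}/\partial\Pi=e_k-\Pi T_{k-1}$, that part is
\[
(k+1)h_{kX}e_{k+1}-h_{kXX}\,\phi^\mu(\Pi T_k)_\mu{}^\nu\phi_\nu .
\]
For $\Pi={\rm diag}(\pi_1,\dots,\pi_4)$ and $\phi_\mu$ along the first axis, it becomes
\begin{equation}
\label{top}
(k+1)h_{kX}\,e_{k+1}(\pi_1,\dots,\pi_4)+2Xh_{kXX}\,\pi_1e_k(\pi_2,\pi_3,\pi_4).
\end{equation}
A monomial $X^b$ in $h_k$ contributes $b(k+2b-1)X^{b-1}$ to the coefficient of $\pi_1\cdots\pi_{k+1}$. So (\ref{top}) is nonzero if $k\ge1$. It is also affine in each $\pi_i$, and a nonzero multiple of $\sum\pi_i$ with this property has degree one. We conclude that $h_1=h_2=h_3=0$, and then $h_{0XX}=0$.

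If $F_X$ vanished, $\Delta_0$ would therefore be a $G_2$ term affine in $X$. By (\ref{normal}) it would be a multiple of $\phi^N$, and it would vanish because its contact amplitude does. Since $\Delta\neq0$, we have $F_X\neq0$.

Apply $\phi\to\phi+F$ to $L$. The result has the same amplitudes as $\tilde L$ and agrees with it through $N$ factors. The lowest remaining difference again has vanishing contact amplitudes, so it has the form (\ref{red}). The substitution $\phi\to\phi+s$, $g_{\mu\nu}\to g_{\mu\nu}-2t_{\mu\nu}/M^2$ removes it and otherwise changes only terms with more factors. Iterating gives $\Psi$, with $\rho=N-2$. $\blacksquare$

{\it Proof of the theorem}: We show that the map (\ref{psi}) cannot exist. At each order, $\tilde S=S\circ\Psi$ is a polynomial tensor identity between Lagrangians, up to a divergence. It therefore holds in Euclidean signature, which we now use. All series below are formal, and no convergence is needed.

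(i) {\it The background.} We take a solution of $\tilde S$ of the form
\[
ds^2=dr^2+a(r)^2d\Omega_3^2,\qquad a=r+\sum_{j\ge2}\epsilon^ja_j(r),\qquad\phi=\sum_{j\ge1}\epsilon^j\phi_j(r),
\]
with $\phi_1=r^{-2}$ if $m=0$ and $\phi_1=K_1(mr)/r$ if $m>0$. The $rr$ and scalar equations equate $a_j'/r^2$ and $\phi_j''+3\phi_j'/r-m^2\phi_j$ to sources at least quadratic in the lower orders. The angular equation follows from the Bianchi identity.

For $m>0$ the sources and their derivatives are $O(e^{-2mr})$ up to powers of $r$, and we integrate inward from infinity. For $m=0$ let ${\cal P}=\mathbb R[1/r,\ln r]$. Inductively the sources lie in $r^{-4}{\cal P}$, and we can choose $\phi_j,\ a_j/r\in r^{-2}{\cal P}$. To cover both cases, let ${\cal B}$ be the ring of functions $h$ for which each $(r\partial_r)^jh$ is bounded by a power of $\ln r$ as $r\to\infty$. Then $a/r-1$ and the orthonormal components of all background factors have coefficients in $r^{-2}{\cal B}$.

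Let $\Psi_1$ be the linearization of $\Psi$ on this background. Since $\Psi_1=1+O(\epsilon)$ is invertible, $\Psi$ maps the background to an $O(4)$-symmetric solution of $S$, and $\Psi_1$ maps linearized solutions to linearized solutions. The new background has $g_{rr}=1+O(\epsilon)$.

(ii) {\it The modes.} This step applies to either theory on its background. Let $D_i$ be the derivative on the unit sphere. Take scalar harmonics with $-D^2Y=(n^2-1)Y$ and transverse traceless harmonics with $-D^2Y_{ij}=(n^2-3)Y_{ij}$. By symmetry, neither the linearized equations nor $\Psi_1$ mix the two types. Both are polynomial in $n^2$ at each order in $\epsilon$, so we may treat $n$ as an indeterminate.

By a \emph{series} we mean a power series in $\epsilon$ whose coefficients are Laurent series in $1/n$, with coefficients analytic on $r>0$. The highest power of $n$ may grow with the order in $\epsilon$. If it stays bounded we call the series \emph{tame}, and call the highest power its degree. Degrees add under multiplication, since power series in $\epsilon$ with analytic coefficients have no zero divisors.

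A tensor mode $\delta g^i{}_j=\gamma(r)Y^i{}_j$ obeys a second-order equation
\begin{equation}
\label{ode}
\gamma''=b_1\gamma'+n^2b_2\gamma ,
\end{equation}
with $b_1,b_2$ tame of degree zero. At $\epsilon=0$ we have $b_1=-3/r$ and $b_2=r^{-2}+O(n^{-2})$.

For scalar modes we use Newtonian gauge,
\[
\delta\phi=\zeta Y,\qquad \delta g_{rr}=2\alpha g_{rr}Y,\qquad \delta g_{ri}=0,\qquad \delta g_{ij}=2\beta g_{ij}Y ,
\]
which is reached by a gauge transformation local in $r$. At $\epsilon=0$, $\zeta$ obeys the free equation, and the trace-free $ij$, the $ri$ and the $rr$ equations read
\[
\alpha+\beta=0,\qquad\beta'=\alpha/r,\qquad(n^2-4)\beta=3r(\beta'-\alpha/r).
\]
The full field equations are of second order. To all orders in $\epsilon$, the first equation is therefore algebraic, the second is of first order, and neither contains $n$. The first eliminates $\alpha$. The second and the scalar equation then give $\beta'$ and $\zeta''$ in terms of $\beta,\zeta,\zeta'$. The $rr$ equation becomes a constraint
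\[
(n^2q_1+q_2)\beta=(n^2q_3+q_4)\zeta+q_5\zeta',
\]
where the $q_i$ are independent of $n$ and $q_1$ is invertible. The Bianchi identities imply the remaining equation and show that the constraint is preserved in $r$. Thus $\alpha$ and $\beta$ are tame linear combinations of $\zeta$ and $\zeta'$, and $\zeta$ obeys an equation of the type (\ref{ode}).

Equation (\ref{ode}) is equivalent to $\Omega'+\Omega^2=b_1\Omega+n^2b_2$ for the logarithmic derivative $\Omega$. Solving recursively in $1/n$ and integrating gives WKB solutions
\begin{equation}
\label{wkb}
\zeta=Ae^{n\sigma},\qquad\gamma=Be^{n\tau}.
\end{equation}
The phases $\sigma,\tau=\ln r+O(\epsilon)$ are independent of $n$. The amplitudes $A,B$ are tame of degree zero. At $\epsilon=0$ we normalize them to $A=r^{-1}+O(1/n)$ and $B=r^{-1}$.

Any solution of the form $r^n\times(\text{series})$ is the WKB solution times a series $c$ independent of $r$. Indeed the ratio obeys $c''+(2\Omega-b_1)c'=0$. If $c'$ were nonzero, its lowest order in $\epsilon$ and highest power of $n$ would give an uncanceled term in $2nc'/r$.

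(iii) {\it The effect of $\Psi$ on the phases.} Tildes mark the modes of $\tilde S$. On the tensor mode, $\Psi_1$ acts as multiplication by a series $u=1+O(\epsilon^{\rho+1})$. Since $u\tilde\gamma$ is a constant multiple of a WKB solution of $S$, $(\ln u)'$ contains no power of $n$ above the first. The coefficients of $n^2,n^3,\dots$ in $\ln u$ are therefore constants.

These constants vanish. In the tensor equation of $\tilde S$, each term that does not come from the Einstein tensor contains a background factor. By (i), $rb_1$ and $r^2b_2$ then have coefficients in ${\cal B}$, and by the recursion so does $r\tilde\gamma'/\tilde\gamma$. Every term of $\Psi_1-1$ also contains a background factor. Hence the coefficients of $\ln u$ lie in $r^{-2}{\cal B}$ and tend to zero at infinity.

So $u\tilde\gamma$ itself has the form (\ref{wkb}). We take it as the tensor mode of $S$, and obtain
\begin{equation}
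\label{tau}
\tau=\tilde\tau+O(\epsilon^{\rho+1}).
\end{equation}

For the scalar mode, the gauge transformation needed to restore Newtonian gauge is $O(\epsilon^{\rho+1})$. The image of $\tilde\zeta$ is thus
\[
\tilde\zeta+F_\phi\tilde\zeta-F_X\phi'\tilde\zeta'+O(\epsilon^{\rho+1})=c\,Ae^{n\sigma}
\]
for some series $c$ independent of $r$. Comparing the coefficients of $n$ in the logarithmic derivatives gives
\begin{equation}
\label{sigma}
(\sigma-\tilde\sigma)'=\epsilon^\rho\ell'+O(\epsilon^{\rho+1}),\qquad
\ell=-\frac{\phi_1'}{r}\,F_X\!\left(\phi_1,-\tfrac12\phi_1'^2\right).
\end{equation}
Now $F_X$ is $\phi^{\rho-1}$ times a nonzero polynomial in $X/\phi^2$, and $\phi_1'/\phi_1$ is not constant. Hence $\ell\not\equiv0$. Since $\ell\to0$ at infinity, $\ell'\not\equiv0$.

(iv) {\it The cubic vertex.} Let $S_k$ be the $k$th variation of the Lagrangian density. For linearized solutions $v_1,v_2,v_3$ of $\tilde S$,
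\begin{equation}
\label{third}
\tilde S_3(v_1,v_2,v_3)=S_3(\Psi_1v_1,\Psi_1v_2,\Psi_1v_3)+\text{divergence}.
\end{equation}
The other terms of the chain rule contain $S_1$ or $S_2(\Psi_1v_i,\cdot)$, and are divergences by the field equations. The same argument, applied to diffeomorphisms, shows that a gauge transformation of one leg changes $S_3$ by a divergence.

Take two scalar modes and one tensor mode, with labels $n_1,n_2,n_3$, and integrate over the sphere. Integration by parts turns derivatives contracted between two harmonics into Laplacians, up to terms with fewer derivatives. Every angular integral thus reduces to a polynomial in the $n_i^2$ times
\[
I=\int Y^{ij}D_iY_1D_jY_2 .
\]

We need to know that $I$ can be divided out. Let $y\in S^3$, $l_i=n_i-1$, and let $k_1,k_2,k_3,e$ be complex null vectors with $e\cdot k_1=e\cdot k_3=0$, otherwise generic. Take $Y_{1,2}=(k_{1,2}\cdot y)^{l_{1,2}}$ and $Y_{ij}=(k_3\cdot y)^{l_3-2}v_iv_j$, with $v=(k_3\cdot y)e-(e\cdot y)k_3$. Moving both derivatives onto $Y_1$ gives
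\[
I\propto\int(e\cdot y)^2(k_1\cdot y)^{l_1-2}(k_2\cdot y)^{l_2}(k_3\cdot y)^{l_3-2}.
\]
By Wick's rule this is nonzero whenever the integers $l_i-2$ have an even sum and obey the triangle inequalities. No nonzero polynomial vanishes on all such triples. The off-shell identities behind (\ref{third}), divided by $I$, therefore hold for indeterminate $n_i$, and we may insert the modes (\ref{wkb}).

Put $n_1=n_2=n$ and $n_3=\kappa-2n$, and expand in $1/n$ with coefficients polynomial in $\kappa$. Define $\theta$ by $\sigma-\tau=\theta(\tau)$, so that $\theta=O(\epsilon)$. The vertex of $S$ becomes a radial one-form
\[
w(\tau)\,e^{2n\theta(\tau)+\kappa\tau}d\tau,\qquad w=\sum_{j\ge0}\kappa^jw_j ,
\]
and likewise for $\tilde S$. No field in (\ref{basis}) carries more than two derivatives. The total degree of $w$ in $n$ and $\kappa$ therefore has a bound $d$ independent of the order in $\epsilon$. So $w_j$ is tame of degree at most $d-j$.

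At $\epsilon=0$ the scalar modes have no metric part, and the only scalar-scalar-graviton vertex of a normal form is the minimal coupling in $\sqrt g\,X$. This gives
\begin{equation}
\label{min}
w\big|_{\epsilon=0}=\text{const}\times r^2A^2B=\text{const}\times r^{-1}+O(1/n),
\end{equation}
which is nonzero and independent of $\kappa$. This is the step that fails without gravity.

(v) {\it The contradiction.} Let $x=\ln r$ and $\tau=x+\delta$, with $\delta=O(\epsilon)$. For any $H$,
\[
H(\tau)d\tau-H(x)dx=d\sum_{j\ge1}\frac{\delta^j}{j!}H^{(j-1)}(x).
\]
We may therefore replace both $\tau$ and $\tilde\tau$ by $x$. Equation (\ref{third}) becomes
\[
\tilde w\,e^{2n\tilde\theta}=c^2w\,e^{2n\theta}+(\partial_x+\kappa){\cal J},
\]
where ${\cal J}$ is a series with coefficients polynomial in $\kappa$. The operation $\sum\kappa^jH_j\mapsto\sum(-\partial_x)^jH_j$ annihilates the last term and commutes with multiplication by $c$. It gives
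\begin{equation}
\label{W}
\tilde We^{2n\tilde\theta}=c^2We^{2n\theta},\qquad W=\sum_j(-\partial_x-2n\,\partial_x\theta)^jw_j .
\end{equation}
Since $\theta=O(\epsilon)$, only finitely many $j$ contribute to each coefficient of $W$. Each term has degree at most $d$, so $W$ is tame, and it is nonzero by (\ref{min}). The same holds for $\tilde W$.

Differentiating (\ref{W}) and eliminating $c$, we find
\[
W\partial_x\tilde W-\tilde W\partial_xW=2n\,W\tilde W\,\partial_x(\theta-\tilde\theta).
\]
The left side has degree at most $\deg W+\deg\tilde W$. The right side has degree one higher unless $\partial_x(\theta-\tilde\theta)=0$. But (\ref{tau}) and (\ref{sigma}) give
\[
\partial_x(\theta-\tilde\theta)=\epsilon^\rho\,r\ell'+O(\epsilon^{\rho+1})\neq0 .
\]
This is a contradiction. The two normal forms therefore have the same Taylor series and, being analytic, coincide. Composing one transformation to normal form with the inverse of the other gives (\ref{frame}). $\blacksquare$

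We now return to Brans-Dicke theory,
\[
L=\frac{1}{16\pi}\left[\Phi R-\omega\,\frac{\partial_\mu\Phi\,\partial^\mu\Phi}{\Phi}\right]-V_J(\Phi),\qquad\omega>-\frac32 .
\]
Let $V_J$ be analytic, with $V_J=V_J'=0$ and $V_J''\ge0$ at $\Phi_0=8\pi M^2$. The substitution
\[
\Phi=\Phi_0e^{b\phi},\qquad g_{\mu\nu}\to e^{-b\phi}g_{\mu\nu},\qquad b^2=\frac{2}{(2\omega+3)M^2},
\]
has the form (\ref{frame}) for the field $\Phi-\Phi_0$. It gives the normal form, with $V=e^{-2b\phi}V_J(\Phi_0e^{b\phi})$. Two such theories without matter thus have the same S matrix exactly when they have the same $M$ and the same $V$, up to $\phi\to-\phi$.

In particular a potential does not spoil the equivalence of the two frames, in agreement with Refs.~\cite{frames,loops}. The opposite conclusion of Ref.~\cite{gong} rests on substituting $\varphi=m_1e^{\phi/m_1}$ for a free massive field $\varphi$. That substitution sends the vacuum to $\phi=-\infty$, so the shifted mass found there is read off at a point which is not a solution. In Brans-Dicke theory the vacuum $\Phi_0$ stays at a finite point.

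The theorem also decides which regular Horndeski theories have an Einstein frame, meaning a Lagrangian $\frac12M^2R+G_2-G_3\Box\phi$. Bettoni and Liberati showed that (\ref{frame}) leads to such a frame only when, up to divergences, $G_4=U(\phi)\sqrt{1-2B(\phi)X}$ and $G_5=\xi=0$ \cite{bl}. We now see that no other regular theory even has the S matrix of an Einstein-frame theory.

Finally, the S matrix identifies the frame in which matter is minimally coupled. Add a real scalar $\chi$ of mass $\mu>0$, minimally coupled to $\hat g_{\mu\nu}=\hat C(\phi)g_{\mu\nu}+\hat D(\phi)\phi_\mu\phi_\nu$, with $\hat C,\hat D$ analytic and $\hat C(0)=1$.

{\bf Corollary}: Two regular theories with such matter have the same S matrix if and only if one transformation (\ref{frame}) relates both their gravitational actions and their metrics $\hat g$. If both are written in the Jordan frame $\hat g=g$, they can differ only by $\phi\to f(\phi)$.

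{\it Proof}: Sufficiency is the equivalence theorem. Tree amplitudes without external $\chi$ do not involve $\chi$, so by the theorem we may assume that the gravitational actions are the same normal form. Suppose the metrics $\hat g$ first differ by $c_1\phi^jg_{\mu\nu}+c_2\phi^{j-2}\phi_\mu\phi_\nu$, with $c_2$ absent for $j=1$. The corresponding contact amplitude must vanish.

Let the scalars have momenta $k_i$ and the two $\chi$ particles $p,p'$, all incoming. With $Q=\sum k_i$ and $K=(p-p')/2$, the stress tensor vertex is $2K^\mu K^\nu+\frac12(Q^2\eta^{\mu\nu}-Q^\mu Q^\nu)$, and $K\cdot Q=0$. At fixed $k_i$, the only term that depends on the direction of $K$ is proportional to $c_2\sum_i(K\cdot k_i)^2$, so $c_2=0$. What remains is proportional to $c_1(Q^2-2\mu^2)$. Here $Q^2=-m^2$ for $j=1$ and $Q^2$ varies for $j\ge2$, so $c_1=0$. $\blacksquare$

These results concern the neighborhood of a Minkowski vacuum with a constant scalar. We make no claim about theories which are singular at $X=0$, or about theories with several gravitational scalars.

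\end{document}
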